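# Generalized multifractal moments of the non-linear sigma model in the strong coupling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the moments of $n$ eigenfunctions associated with the pure-scaling operators $\lambda=(q_1,\dots,q_n)$ of the lattice non-linear $\sigma$-model at strong coupling. Their first virial coefficient, known so far only for $n=1$, is calculated explicitly for every $n$ in all three Wigner–Dyson classes. For a range of indices containing the whole range known for $n=1$, we bound the sum of all higher virial terms uniformly in the system size. Applied to the critical power-law model, the result gives the generalized multifractal spectrum to first order in the coupling.

## 1. Introduction

The eigenfunctions of a network of disordered grains are described by the non-linear $\sigma$-model [1, 2] with the lattice action

$$S[Q]=\frac1t\sum_{m\ne k}U_{mk}\,\mathrm{Str}\,Q_mQ_k,\qquad Q_m^2=1. \tag{1}$$

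Most of what is known about it concerns small $t$. For large $t$, Ossipov [3] adapted the virial expansion of almost diagonal random matrices [4]. In the unitary class he found that the moments of an eigenfunction at site $0$ are

$$I_q=\Gamma(q+1)\Big[1-\frac{\Gamma(q-1/2)}{\Gamma(q-1)}\sum_m\sigma_{0m}+\dots\Big],\qquad \sigma_{mk}=\sqrt{\frac{2U_{mk}}{t}},\quad q>\frac12 . \tag{2}$$

This agrees with the resonance counting of Levitov and of Mirlin and Evers [5]. For random matrices, the second order of the dimension $d_2$ [6] and the range $q<1/2$ [7] have also been studied.

The moments $I_q$ probe only one family of scaling operators. The full set of gradientless operators is labelled by Young diagrams or, more generally, by real sequences $\lambda=(q_1,\dots,q_n)$ [8, 9]. These operators describe antisymmetrized products of $n$ eigenfunctions. For instance, $\lambda=(1,1)$ governs the Hartree–Fock matrix elements and dephasing at criticality [10]. Their exponents $x_\lambda$ are known from weak coupling expansions [8], from numerics, and in part exactly at the spin quantum Hall transition [11]. We know of no strong coupling calculation for $n>1$.

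In this paper we extend (2) to arbitrary $n$ and to $\beta=1,2,4$. The coefficient is given by (15) and is not a sum of one-eigenfunction contributions. We also prove a remainder estimate, (21), whose constant does not depend on the lattice. Already for $n=1$ it turns the formal expansion (2) into a controlled one.

Section 2 defines the model and the observables. Section 3 derives an exact representation of the moments and evaluates the first virial coefficient. Section 4 estimates the error, and Section 5 treats the critical power-law model. Technical proofs are collected in the appendices.

## 2. Virial expansion method

Put $\theta=\beta/2$. Matrices are real, complex or quaternion for $\beta=1,2,4$, and Kramers pairs are counted once in traces and determinants. We write $\|\cdot\|$ for the Hilbert–Schmidt norm and $C$ for constants depending only on $\beta$ and $\lambda$.

We realize (1) by an orbital model with sites $0,\dots,N-1$ and $M$ orbitals per site. The off-diagonal blocks $H_{mk}=H_{km}^\dagger$ have independent isotropic Gaussian entries of variance $\sigma_{mk}^2$, with $\sigma_{mm}=0$. The diagonal blocks are $H_{mm}=ML_m$, where the $L_m$ are independent Lorentzian matrices with density

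$$p(L)\propto\det(1+L^2)^{-1-\theta(M-1)}. \tag{3}$$

One grain has level density $[\pi(1+E^2/M^2)]^{-1}$, and for $M\to\infty$ it is equivalent to a Gaussian Wigner–Dyson grain [12]. In this limit the average over $H_{mk}$ produces the action (1) [1, 2]; see [13] for a rigorous version in the unitary class.

We use this standard correspondence to define the $\sigma$-model averages, and for $\beta=1,4$ also to normalize $U_{mk}$. Our estimates hold for every limit point as $M\to\infty$ at fixed $N$.

For a positive $n\times n$ matrix $A$ with upper left $j\times j$ corners $A_j$, let

$$d_j=\frac{\det A_j}{\det A_{j-1}},\qquad P_\lambda(A)=\prod_{j=1}^n d_j^{\,q_j},\qquad \varphi_\lambda(A)=\int dK\,P_\lambda(KAK^\dagger), \tag{4}$$

where $dK$ is the Haar measure on rotations. The $d_j$ are Schur complements, so they increase with $A$. For lower triangular $\tau$ one has $P_\lambda(\tau A\tau^\dagger)=P_\lambda(\tau\tau^\dagger)P_\lambda(A)$. Hence, for any invertible $g$,

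$$\int dK\,P_\lambda(gKAK^\dagger g^\dagger)=P_\lambda(gg^\dagger)\,\varphi_\lambda(A). \tag{5}$$

We set

$$\rho_j=\tfrac12+\theta(j-1),\qquad u_j=q_j-\rho_j,\qquad b=1+\theta(n-1). \tag{6}$$

Until Section 5 we assume that all $u_j>0$, which generalizes the condition $q>1/2$.

Given $n$ eigenfunctions, let $\Pi$ be the block of the projector $\sum_i\psi_{\alpha_i}\psi_{\alpha_i}^\dagger$ on $n$ fixed orbitals of grain $0$. The generalized moments are

$$I_\lambda=\Big\langle\lim_{\delta\to0}\delta^{-nb}\Big\langle\sum_{-\delta<E_{\alpha_1}<\dots<E_{\alpha_n}<\delta}P_\lambda(\Pi)\Big\rangle_{L_0}\Big\rangle,\qquad J_\lambda=\frac{I_\lambda}{I_\lambda|_{\sigma=0}}. \tag{7}$$

The power $\delta^{nb}$ accounts for level repulsion. If all $q_j=q$, then $P_\lambda(\Pi)$ is the modulus of a Slater determinant raised to the power $2q$. For $n=1$, $\beta=2$, the ratio $J_\lambda$ is the bracket in (2).

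As in [3], the virial expansion groups terms by the number of grains involved:

$$J_\lambda=1+\sum_m\big(J_\lambda^{\{0,m\}}-1\big)+\dots, \tag{8}$$

where $J^{\{0,m\}}_\lambda$ refers to the system consisting of grains $0$ and $m$ alone.

## 3. Generalized moments of the eigenfunctions

### 3.1. Exact representation

Let $G$ be the inverse of $H$ with grain $0$ removed, and let $V$ be the block row $(H_{0m})_{m\neq0}$. Put $\Sigma=VGV^\dagger$ and $T=VG^2V^\dagger$. Then

$$H^{-1}=\begin{pmatrix}0&0\\0&G\end{pmatrix}+\mathcal E\,(ML_0-\Sigma)^{-1}\mathcal E^\dagger,\qquad \mathcal E=\begin{pmatrix}1\\-GV^\dagger\end{pmatrix}.$$

For any fixed Hermitian $\Sigma$, Appendix A shows that

$$(ML-\Sigma)^{-1}=\frac{D+RL'R}{M},\qquad R=\Big(1+\frac{\Sigma^2}{M^2}\Big)^{-1/2},\quad D=-\frac{\Sigma R^2}{M}, \tag{9}$$

where $L'$ again has the density (3).

At fixed $V$ and $G$, therefore, $n$ eigenvalues of $H$ tend to zero exactly when $n$ eigenvalues of $L'$ diverge. Write the divergent part of $L'$ as $\Omega h^{-1}\Omega^\dagger$, where $\Omega$ is a uniformly distributed $M\times n$ orthonormal frame and $h$ is Hermitian. The matrix $L'^{-1}$ is Lorentzian, and its $n$-level correlation function near zero is proportional to $\prod_{i<j}|h_i-h_j|^\beta$. Thus $h$ is distributed with the flat measure near $h=0$.

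In the limit $\delta\to0$ the eigenfunctions span the columns of $\mathcal ER\Omega$, whose Gram matrix is

$$X=X_0+W,\qquad X_0=\Omega^\dagger R^2\Omega,\qquad W=\Omega^\dagger RTR\,\Omega . \tag{10}$$

Their energies are the eigenvalues of $MX^{-1/2}hX^{-1/2}$. The set of $h$ for which these lie in $(-\delta,\delta)$ has volume proportional to $\delta^{nb}(\det X)^b$.

Restricted to grain $0$, the projector has the same non-zero eigenvalues as $Z=X_0^{1/2}X^{-1}X_0^{1/2}$. The ensemble is invariant under rotations of this grain. We may therefore put $\Pi=gZg^\dagger$, where $g$ is the $n\times n$ corner of an independent random rotation. By (5), the average over $g$ gives $\varphi_\lambda(Z)$ times a constant that cancels in $J_\lambda$. Thus $J_\lambda=\langle(\det X)^b\varphi_\lambda(Z)\rangle$.

Inverting a matrix and reversing the order of the basis inverts the $d_j$ and reverses their order. We obtain

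$$J_\lambda=\Big\langle(\det X_0)^b\,f\big(X_0^{-1/2}WX_0^{-1/2}\big)\Big\rangle, \tag{11}$$

$$f(W)=\varphi_p(1+W),\qquad p_j=b-q_{n+1-j}=\rho_j-u_{n+1-j}. \tag{12}$$

This holds for any lattice, any couplings and any $M\ge n$. It is a matrix analogue of the relation between eigenfunction intensities and inverse delay times found in [14].

### 3.2. First virial coefficient

At strong coupling $R$ and $X_0$ are close to $1$. A level of grain $m$ at energy $E$ then contributes $\sigma_{0m}^2\zeta^\dagger\zeta/E^2$ to $W$. Here $\zeta$ is a row of $n$ independent Gaussian entries of unit variance. The contributions of single levels add up to $-\Phi_\lambda\sigma_{0m}$, where

$$\Phi_\lambda=\frac1\pi\int_{-\infty}^\infty dE\,\Big\langle1-P_p\big(1+\zeta^\dagger\zeta/E^2\big)\Big\rangle . \tag{13}$$

Section 4 proves that this is the first virial coefficient. Here we evaluate the integral.

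Let $z_j=|\zeta_j|^2/E^2$ and $S_j=z_1+\dots+z_j$. The $j$th principal minor in (13) equals $1+S_j$. Each $|\zeta_j|^2$ has a gamma distribution with shape and rate $\theta$. Integration over $E$ therefore leaves the measure

$$\frac{\Gamma(\alpha)}{\sqrt\theta\,\Gamma(\theta)^n}\,S_n^{-\alpha}\prod_jz_j^{\theta-1}dz_j,\qquad\alpha=n\theta+\tfrac12 .$$

Now change variables to $y_j=1/d_j=(1+S_{j-1})/(1+S_j)\in(0,1)$. With $Y_j=y_1\cdots y_j$ we have $z_j=(1-y_j)/Y_j$ and $S_n=(1-Y_n)/Y_n$. The Jacobian is $\prod_j(y_jY_j)^{-1}$. Hence

$$\Phi_\lambda=\frac{\Gamma(\alpha)}{\pi\sqrt\theta\,\Gamma(\theta)^n}\int_{[0,1]^n}\frac{1-\prod_jy_j^{-p_j}}{(1-Y_n)^\alpha}\prod_jy_j^{\rho_j-1}(1-y_j)^{\theta-1}dy_j . \tag{14}$$

The integral converges absolutely when all $u_j>0$. The power series of $(1-Y_n)^{-\alpha}$ has positive coefficients, so it can be integrated term by term. Each term is a difference of two products of beta functions. Since $\rho_j+\theta=\rho_{j+1}$, the first product telescopes:

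$$\prod_j\frac{\Gamma(k+\rho_j)}{\Gamma(k+\rho_j+\theta)}=\frac{\Gamma(k+1/2)}{\Gamma(k+\alpha)}.$$

We arrive at the main formula of this paper,

$$\boxed{\;\Phi_\lambda=\frac{1}{\pi\sqrt\theta}\sum_{k=0}^\infty\frac{\Gamma(k+1/2)}{k!}\left[1-\prod_{j=1}^n\frac{\Gamma(k+u_j)\,\Gamma(k+\rho_j+\theta)}{\Gamma(k+u_j+\theta)\,\Gamma(k+\rho_j)}\right].\;} \tag{15}$$

For $\beta=2$ the product equals $\prod_j(k+\rho_j)/(k+u_j)$. We expand it in partial fractions and use

$$\sum_{k\ge0}\frac{\Gamma(k+1/2)}{k!\,(k+u)}=\frac{\pi\,\Gamma(u)}{\Gamma(u+1/2)}.$$

This gives the finite sum

$$\Phi_\lambda=\sum_{j=1}^n\frac{\Gamma(u_j)}{\Gamma(u_j-n+1/2)}\prod_{i\ne j}\frac1{u_j-u_i},\qquad\beta=2, \tag{16}$$

understood as a limit when some $u_j$ coincide. For $n=1$ it reproduces (2).

For equal indices, (13) can also be integrated directly, since then $P_p=(1+|\zeta|^2/E^2)^{b-q}$. In every class the moments of the Slater determinant have

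$$\Phi_{(q,\dots,q)}=\frac{2}{\sqrt{\pi\theta}}\,\frac{\Gamma(n\theta+1/2)}{\Gamma(n\theta)}\,\frac{\Gamma(q-b+1/2)}{\Gamma(q-b)}. \tag{17}$$

For $\beta=2$ this agrees with (16).

## 4. Accuracy of the first order approximation

For $1/2\le s<1$ define

$$\varepsilon=\frac1{1-s}\max_m\sum_k\sigma_{mk}^s,\qquad a=\sum_j\max(b-q_j,0). \tag{18}$$

Let $f^+$ be the function (12) with each $p_j$ replaced by $\max(p_j,0)$, so that $f\le f^+\le(1+\mathrm{tr}\,W)^a$. Let $\psi=GV^\dagger\Omega$.

Appendix B proves the following inequality. There is a constant $\varepsilon_0>0$, depending only on $\beta$ and $\lambda$, such that for $\varepsilon\le\varepsilon_0$ and every $r\ge1$,

$$\Big|J_\lambda-1+\Phi_\lambda\sum_m\sigma_{0m}\Big|\le Cr^a\varepsilon^2+\mathcal R+\mathcal R_1\sum_m\sigma_{0m}. \tag{19}$$

The two tail terms are

$$\mathcal R=\limsup_{M\to\infty}\big\langle f^+(\psi^\dagger\psi);\ \|\psi\|^2>r/2\big\rangle,\qquad \mathcal R_1=\int dE\,\big\langle f(\zeta^\dagger\zeta/E^2);\ |\zeta|^2>rE^2\big\rangle,$$

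where a semicolon restricts the average to the indicated event.

### 4.1. Two grains

Fix $0<\kappa<\min(1/2,u_1,\dots,u_n)$. On the event in $\mathcal R_1$ we have $\det(1+\zeta^\dagger\zeta/E^2)>r$. Multiplying $f$ by the $\kappa$th power of this determinant replaces $u_j$ by $u_j-\kappa>0$, so the integral still converges. Thus $\mathcal R_1\le Cr^{-\kappa}$.

For two grains with coupling $\sigma$, Appendix C gives $\mathcal R\le C_{\kappa'}r^{-\kappa/2}\sigma^{1-2\kappa'}$ for arbitrarily small $\kappa'>0$. Take $s=3/4$ and $r=\sigma^{-1/(4a+1)}$, so that $r^a\varepsilon^2=O(\sigma^{5/4})$. Choosing $\kappa'$ small enough, we obtain

$$J_\lambda^{\{0,m\}}=1-\Phi_\lambda\sigma_{0m}+O(\sigma_{0m}^{1+c}) \tag{20}$$

for some $c>0$. This establishes (15) as the first virial coefficient for all real $q_j>\rho_j$.

### 4.2. Arbitrary lattice

Suppose that $a<1/2$ and $s\ge2a$. The bound $\langle\|\psi\|^s\rangle\le C\varepsilon$, which follows from (B.5), gives $\mathcal R\le Cr^{a-s/2}\varepsilon$. Direct integration gives $\mathcal R_1\le Cr^{a-1/2}$, and $\sum_m\sigma_{0m}\le\varepsilon$. With $r=\varepsilon^{-2/s}$, inequality (19) becomes

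$$\boxed{\;\Big|J_\lambda-1+\Phi_\lambda\sum_m\sigma_{0m}\Big|\le C\,\varepsilon^{2-2a/s}.\;} \tag{21}$$

The constant is independent of $N$, $s$ and the coupling matrix.

For $n=1$ the condition $a<1/2$ is exactly $q>1/2$. Since $b=\rho_n+1/2$, every Young diagram with $q_n>\rho_n$ has $a=0$.

On a fixed lattice, the choice $s=1-1/\ln t$ gives a remainder $O\big((t^{-1}\ln^2t)^{1-a}\big)$. For $n=1$ and $1/2<q<1$ this is $t^{-q}$ up to logarithms, and the power cannot be improved. Indeed, in the exact two-site integral of [3], with $\gamma=4U_{0m}/t$, the region $z\sim\gamma$ contributes

$$q(q-1)\,\gamma^q\int_0^\infty x^{q-1}\big[(2x)^{-1/2}-(2x+1)^{-1/2}\big]dx\ne0 .$$

The remainder $O(t^{-1})$ quoted in [3] is therefore too small in this range.

## 5. Critical power-law $\sigma$-model

The critical model considered in [3] has

$$\sigma_{mk}=\frac{\pi B}{2N\,|\sin(\pi(m-k)/N)|},\qquad\sum_m\sigma_{0m}=B\,[\ln N+O(1)]. \tag{22}$$

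Choose $s=1-1/\ln(N/B)$. Since $\sigma_{mk}\ge B/N$, we have $\sigma_{mk}^s\le e\,\sigma_{mk}$, and so $\varepsilon\le CB\ln N\ln(N/B)$. The remainder in (21) is then $O\big([B\ln N\ln(N/B)]^{2-2a}\big)$. For $a<1/2$ this proves that

$$-\frac{\ln J_\lambda}{B\ln N}\to\Phi_\lambda\qquad\text{as } B\to0,\ N\to\infty,\quad\ln N=o\big(B^{-(1-2a)/(3-4a)}\big). \tag{23}$$

For $a=0$ the logarithmic law thus holds up to $N=\exp[o(B^{-1/3})]$.

To pass to critical exponents we assume power-law scaling at fixed $B$ and read the exponent from the coefficient of $\ln N$, as in [3, 5]. This step is perturbative and is not part of the proof of (23). It gives $I_\lambda\propto N^{-B\Phi_\lambda}$.

The exponent $x_\lambda$ is defined by $\langle P_\lambda(\nu)\rangle\propto N^{-x_\lambda}$, where $\nu=\Pi/\delta$ is the local density-of-states matrix in a window $\delta\sim1/N$. By (7), this average scales as $\delta^{\,nb-\sum_jq_j}I_\lambda$, and $nb=2\sum_j\rho_j$.

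To reach the remaining $\lambda$ we use the Weyl symmetry of [9]: $x_\lambda$ is invariant under permutations and sign changes of the numbers $q_j-\rho_j$. To first order in $B$, for all real $\lambda$ with $q_j\ne\rho_j$,

$$x_\lambda=\sum_{j=1}^n(\rho_j-u_j)+B\,\Phi_\lambda,\qquad u_j=|q_j-\rho_j|, \tag{24}$$

with $\Phi_\lambda$ given by (15).

This formula passes three checks that were not built into its derivation. First, (15) is symmetric in the $u_j$. Second, appending an empty row $q_{n+1}=0$ gives $u_{n+1}=\rho_{n+1}$ and leaves (24) unchanged. Third, in the unitary class $x_{(2,1)}=x_{(2,2)}=0$, in agreement with the four-loop results tabulated in [9].

For $\beta=2$ the lowest non-zero exponents are

$$x_{(2)}=-1+\tfrac{\sqrt\pi}{2}B,\quad x_{(1,1)}=1-\sqrt\pi B,\quad x_{(3)}=-2+\tfrac{3\sqrt\pi}{4}B,\quad x_{(1,1,1)}=2-2\sqrt\pi B. \tag{25}$$

For $\beta=4$ the Hartree–Fock exponent is $x_{(1,1)}=1-\sqrt{\pi/2}\,B$. For $\beta=1$ this operator has $u_2=0$, where $\Phi_\lambda$ has a pole, so it is not covered.

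The one-loop spectrum at weak coupling is proportional to $\sum_j(\rho_j^2-u_j^2)$ [8, 9] and is additive over the rows. The strong coupling spectrum is not. For $\beta=2$, (15) gives

$$x_{(q_1,q_2)}-x_{(q_1,0)}-x_{(0,q_2)}=-\frac B\pi(u_1-\rho_1)(u_2-\rho_2)\sum_{k\ge0}\frac{\Gamma(k+1/2)}{k!\,(k+u_1)(k+u_2)} . \tag{26}$$

The cross term arises because a single resonant level hybridizes with all $n$ eigenfunctions at once.

## 6. Conclusions

The virial coefficient (2) is the one-row, unitary case of formula (15), which covers any number of rows in all Wigner–Dyson classes. In the orbital realization of the $\sigma$-model we have proved that (15) is the first virial coefficient whenever all $q_j>\rho_j$. For $a<1/2$ we have also bounded the sum of all higher terms uniformly in the volume.

Three questions remain open. The limit $N\to\infty$ at fixed $B$ is not controlled, so (24) is a first order perturbative result, like the fractal dimensions of [3]. For $a\ge1/2$, which includes the operator $(1,1)$, we have not estimated the higher virial terms. Finally, the hyperplanes $q_j=\rho_j$ require a separate treatment, as does $q=1/2$ in (2).

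## Appendix A. Resolvent of a single grain

We use three facts from [12]. The eigenvalue density of $L$ is $M/[\pi(1+x^2)]$. The element $L_{11}$ is a standard Cauchy variable. The Cayley transform maps the spectrum of $L$ to that of the circular ensemble. The explicit circular correlation functions [15] then show that the two-level correlation function is at most $C$ times the product of the densities, uniformly in $M$.

To prove (9), put $S=\Sigma/M$ and $A=R(L-S)$, and define $L'=R(1+SL)A^{-1}$. Multiplication verifies (9) and the identity $A^\dagger(1+L'^2)A=1+L^2$. The Jacobian of $L\mapsto L'$ is $\det(A^\dagger A)^{-1-\theta(M-1)}$. Hence the measure (3) is preserved.

Next we show that for fixed matrices $A_1,A_2$ and fixed Hermitian $\Sigma$,

$$\big\langle\|A_1(ML-\Sigma)^{-1}A_2\|^s\big\rangle\le c_s\Big(\frac{\|A_1\|\|A_2\|}{M}\Big)^s,\qquad c_s=\frac C{1-s}. \tag{A.1}$$

The operator norms of $D$ and $R$ are at most $1$. By (9), it suffices to prove $\langle\|A_1LA_2\|^s\rangle\le c_s(\|A_1\|\|A_2\|)^s$.

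Write $L=\ell+L^\circ$ with $\ell=\mathrm{tr}L/M$, and put $\xi=\|L\|/M$. On averaging over the eigenvectors, a matrix element of $L^\circ$ between any two unit vectors has mean square at most $C\xi^2$. The singular value decompositions of $A_1$ and $A_2$ then bound the mean square of $\|A_1L^\circ A_2\|$ by $C\xi^2\|A_1\|^2\|A_2\|^2$.

Let $x_i$ be the eigenvalues of $L$. Their density gives

$$\mathrm{Prob}(\xi>y)\le\Big\langle\sum_i\min\Big(1,\frac{x_i^2}{M^2y^2}\Big)\Big\rangle\le\frac Cy,$$

so $\langle\xi^s\rangle\le C/(1-s)$. The same bound holds for $\langle|\ell|^s\rangle$, because $\ell=L_{11}-L^\circ_{11}$. This proves (A.1).

## Appendix B. Proof of inequality (19)

### B.1. Cutoff

Let $F(W)=f(W)\chi(\mathrm{tr}W/r)$. Here $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes beyond $2$. Put $\omega(W)=\min(1,\mathrm{tr}W)$.

For $W\ge0$, the first two derivatives of $\ln\det(1+W)_j$ are bounded. Hence $F$ and its first two derivatives are bounded by $Cr^a$, and

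$$|F(W+W')-F(W)-F(W')+1|\le Cr^a\omega(W)\omega(W').$$

Since $\omega$ is subadditive, induction gives, for $W_i\ge0$,

$$\Big|F\Big(\sum_iW_i\Big)-1-\sum_i[F(W_i)-1]\Big|\le Cr^a\sum_{i\ne j}\omega(W_i)\omega(W_j). \tag{B.1}$$

The gradient of $\ln\det(1+\psi^\dagger\psi)_j$ with respect to $\psi$ is bounded, so

$$|F(\psi^\dagger\psi)-F(\psi'^\dagger\psi')|\le Cr^a\min(1,\|\psi-\psi'\|). \tag{B.2}$$

Finally, suppose $W\le W'\le(1+\eta)W$. Along the segment from $W$ to $W'$, the derivative of $\ln\det(1+\cdot)_j$ is at most $n\eta$ and that of the cutoff is $O(\eta)$. Therefore

$$|F(W)-F(W')|\le Cr^a\min(1,\eta). \tag{B.3}$$

### B.2. Fractional moments

We use the fractional moment method [16], in a form close to its orbital version [17]. Choose $\varepsilon_0$ so that $c_s\sum_k\sigma_{mk}^s\le1/2$.

For a set $\Lambda$ of sites not containing $0$, let $G^\Lambda$ be the inverse of $H$ restricted to $\Lambda$. Put $v_m=H_{m0}\Omega$ and $\psi^\Lambda=G^\Lambda v$. The $v_m$ are independent Gaussian matrices, independent of $G^\Lambda$. The Schur formula gives

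$$G^\Lambda_{ml}=-G^\Lambda_{mm}\sum_kH_{mk}G^{\Lambda\setminus m}_{kl}\quad(l\ne m),\qquad\psi^\Lambda_m=G^\Lambda_{mm}\Big(v_m-\sum_kH_{mk}\psi_k^{\Lambda\setminus m}\Big).$$

Suppose the matrices $A_k$ do not depend on $L_m$ or on the blocks $H_{mk}$. Average first over $L_m$ using (A.1), and then over the $H_{mk}$ using Jensen's inequality. This yields

$$\Big\langle\Big\|G^\Lambda_{mm}\sum_kH_{mk}A_k\Big\|^s\Big\rangle\le c_s\sum_k\sigma_{mk}^s\langle\|A_k\|^s\rangle .$$

Define $g_{ml}=\max_\Lambda\langle\|G_{ml}^\Lambda\|^s\rangle$ and $e_m=\max_\Lambda\langle\|\psi_m^\Lambda\|^s\rangle$. They are finite by induction on $|\Lambda|$, and $g$ is symmetric. They satisfy

$$g_{ml}\le c_s\delta_{ml}+c_s\sum_k\sigma_{mk}^sg_{kl},\qquad e_m\le Cc_s\sigma_{m0}^s+c_s\sum_k\sigma_{mk}^se_k .$$

Summation over $m$ gives

$$\sum_mg_{ml}\le2c_s, \tag{B.4}$$

$$\sum_me_m\le C\varepsilon,\qquad\sum_m\langle\|\psi_m-G_{mm}v_m\|^s\rangle\le C\varepsilon^2. \tag{B.5}$$

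Put $\mu=\|\Sigma\|/M$. The mean square operator norm of $H_{0m}$ is at most $CM\sigma_{0m}^2$, so

$$\langle\mu^s\rangle\le C\sum_{m,k}\sigma_{0m}^s\,g_{mk}\,\sigma_{0k}^s\le C\varepsilon^2. \tag{B.6}$$

The same bound holds for the self-energy of any other grain.

### B.3. Reduction to a single level

*Step 1: removing $X_0$.* The argument of $f$ in (11) has the same eigenvalues as $W'=W^{1/2}X_0^{-1}W^{1/2}\ge W$. Since $\langle\mathrm{tr}(1-X_0)\rangle_\Omega\le n\mu^2/M$, we have $X_0\to1$ in probability as $M\to\infty$. By (B.3), $(\det X_0)^bF(W')-F(W)$ tends to zero in mean.

To control $f-F$, note that $d_j(1+W')\ge d_j(1+W)\ge1$ in every basis. The product of the ratios $d_j(1+W')/d_j(1+W)$ is

$$\frac{\det(X_0+W)}{\det X_0\,\det(1+W)}\le\frac1{\det X_0}.$$

As $p_j\le b$, it follows that $(\det X_0)^bf(W')\le f^+(W)$.

The event $\{\mathrm{tr}W'>r,\ \mathrm{tr}W\le r/2\}$ has vanishing probability, and $f^+(W)$ is bounded on it. Thus $J_\lambda$ differs from $\langle F(W)\rangle$ by at most $\langle f^+(W);\mathrm{tr}W>r/2\rangle+o(1)$.

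*Step 2: removing $R$.* After averaging over $\Omega$, only the eigenvalues of $RTR$ matter. We may therefore replace it by $T^{1/2}R^2T^{1/2}$, which lies between $T/(1+\mu^2)$ and $T$. Note that $\Omega^\dagger T\Omega=\psi^\dagger\psi$.

By monotonicity, the error in Step 1 is at most $\mathcal R$. By (B.3) and (B.6), $\langle F(W)\rangle=\langle F(\psi^\dagger\psi)\rangle+O(r^a\varepsilon^2)$.

*Step 3: separating the grains.* By (B.2) and (B.5), we may replace $\psi^\dagger\psi$ by $\sum_mW_m$, where $W_m=v_m^\dagger G_{mm}^2v_m$, at a cost $O(r^a\varepsilon^2)$.

We then apply (B.1). Averaging over $v$ bounds $\omega(W_m)\omega(W_k)$ by $n^2y_my_k$, where $y_m=\min(1,\sigma_{m0}\|G_{mm}\|)$. Let $G'$ be the resolvent with grain $m$ also removed. Then $G_{kk}=G'_{kk}+AG_{mm}A^\dagger$ with $A=\sum_lG'_{kl}H_{lm}$, and

$$y_my_k\le\big(\sigma_{m0}\sigma_{k0}\|G_{mm}\|\|G'_{kk}\|\big)^s+\big(\sigma_{m0}\sigma_{k0}\|G_{mm}\|\|AG_{mm}A^\dagger\|\big)^{s/2}.$$

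Average over $L_m$ first, using (A.1) and, in the second term, the Cauchy–Schwarz inequality. The remaining averages give

$$\langle y_my_k\rangle\le c_s^2\sigma_{m0}^s\sigma_{k0}^s+\frac{c_s}2(\sigma_{m0}^s+\sigma_{k0}^s)\sum_lg_{kl}\sigma_{lm}^s .$$

By (B.4), the sum over $m\ne k$ is $O(\varepsilon^2)$. Consequently

$$\langle F(\psi^\dagger\psi)\rangle=1+\sum_m\langle F(W_m)-1\rangle+O(r^a\varepsilon^2).$$

*Step 4: isolating a grain.* Apply (9) to grain $m$, with its own self-energy $\Sigma_m$:

$$G_{mm}v_m-\frac{L'v_m}M=\frac{Dv_m+(R-1)L'Rv_m+L'(R-1)v_m}M .$$

Here $L'$, $v_m$ and $\Sigma_m$ are independent, and $\|R-1\|\le\|\Sigma_m\|/M$. By (A.1) and (B.6), each term on the right has $s$th moment $O(M^{-s/2})$. In view of (B.2), we may replace $W_m$ in the limit $M\to\infty$ by

$$\sigma_{0m}^2\mathcal D,\qquad\mathcal D=\sum_i\frac{\zeta_i^\dagger\zeta_i}{E_i^2}. \tag{B.7}$$

The $E_i$ are the levels of an isolated grain, and the $\zeta_i$ are independent Gaussian rows.

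*Step 5: separating the levels.* Apply (B.1) to the sum (B.7). The bound on the two-level correlation function in Appendix A shows that the pair term is $O(r^a\sigma_{0m}^2)$. The one-level term tends to

$$\frac{\sigma_{0m}}\pi\int dE\,\langle F(\zeta^\dagger\zeta/E^2)-1\rangle .$$

This differs from $-\Phi_\lambda\sigma_{0m}$ by at most $\mathcal R_1\sigma_{0m}$. Since $\sum_m\sigma_{0m}^2\le\varepsilon^2$, summing over $m$ proves (19).

## Appendix C. The tail for two grains

We use two classical results. The first is Harish-Chandra's estimate [18]. If $A$ has eigenvalues $A^{(1)}\ge\dots\ge A^{(n)}>0$, then for some constant $d$,

$$\varphi_{(\rho_1,\dots,\rho_n)}(A)\le C\Big(1+\ln\frac{A^{(1)}}{A^{(n)}}\Big)^d\prod_j\big(A^{(j)}\big)^{\rho_j}. \tag{C.1}$$

The second is the Gindikin–Karpelevich formula [19]. For the ensemble (3) and real $\nu_j<\rho_j$, $j=1,\dots,M$,

$$\langle P_\nu(1+L^2)\rangle=\frac{c(\rho-\nu)}{c(\rho)},\qquad c(z)=\prod_j\frac{\Gamma(z_j)}{\Gamma(z_j+1/2)}\prod_{i<j}\frac{\Gamma(z_i+z_j)}{\Gamma(z_i+z_j+\theta)}. \tag{C.2}$$

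Let $0\le\nu_j<\rho_j$, with $\nu_j=0$ for $j>n$. The products over $j>n$ in (C.2) telescope, and the average is $O(M^{\sum_j\nu_j})$.

For two grains, $\psi^\dagger\psi$ has exactly the law of $\sigma^2\mathcal D$. Here $\mathcal D=\hat\zeta^\dagger L^2\hat\zeta/M^2$, where $\hat\zeta$ is an $M\times n$ Gaussian matrix. Factor $\hat\zeta$ into an orthonormal frame and a triangular matrix. The monotonicity of the $d_j$ and (C.2) then give

$$\langle\varphi_\nu(\mathcal D)\rangle\le\langle P_\nu(\hat\zeta^\dagger\hat\zeta/M)\rangle\,\langle P_\nu((1+L^2)/M)\rangle\le C_\nu, \tag{C.3}$$

uniformly in $M$.

Let $w_1\ge\dots\ge w_n$ be the eigenvalues of $W=\sigma^2\mathcal D$. Assume $r>2n$ and $\mathrm{tr}W>r/2$, and let $k\ge1$ be the number of $w_j$ exceeding $1$. We have $\max(p_j,0)\le\rho_j-\kappa$ and $w_1>r/2n$. Hence (C.1) implies, for $0<\kappa'\le\kappa/4$,

$$f^+(W)\le C(1+\ln w_1)^d\prod_{j\le k}w_j^{\rho_j-\kappa}\le Cr^{-\kappa/2}\prod_{j\le k}w_j^{\rho_j-\kappa'}.$$

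For a set of rotations $K$ of fixed positive measure, every minor $\det(KWK^\dagger)_j$ lies between $w_1\cdots w_j/C$ and $w_1\cdots w_j$. The last product is therefore at most $C\varphi_\nu(W)$, with $\nu=(\rho_1-\kappa',\dots,\rho_k-\kappa',0,\dots,0)$.

By (C.3), its average is $O(\sigma^{2\sum_j\nu_j})=O(\sigma^{1-2\kappa'})$. Summation over $k$ gives $\mathcal R\le C_{\kappa'}r^{-\kappa/2}\sigma^{1-2\kappa'}$, as used in Section 4.1.

## References

[1] F. Wegner, Phys. Rev. B **19**, 783 (1979); L. Schäfer and F. Wegner, Z. Phys. B **38**, 113 (1980).

[2] K. B. Efetov, Adv. Phys. **32**, 53 (1983).

[3] A. Ossipov, *Virial expansion of the non-linear sigma model in the strong coupling limit*, arXiv:1206.0216.

[4] O. Yevtushenko and V. E. Kravtsov, J. Phys. A **36**, 8265 (2003); O. Yevtushenko and A. Ossipov, arXiv:cond-mat/0701444; S. Kronmüller, O. M. Yevtushenko and E. Cuevas, arXiv:0910.0382.

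[5] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990); A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000).

[6] V. E. Kravtsov, A. Ossipov and O. M. Yevtushenko, arXiv:1104.3872.

[7] E. Bogomolny and O. Giraud, arXiv:1112.2164.

[8] D. Höf and F. Wegner, Nucl. Phys. B **275**, 561 (1986); F. Wegner, Nucl. Phys. B **280**, 193 and 210 (1987).

[9] I. A. Gruzberg, A. D. Mirlin and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).

[10] I. S. Burmistrov, S. Bera, F. Evers, I. V. Gornyi and A. D. Mirlin, arXiv:1011.3616.

[11] J. F. Karcher, I. A. Gruzberg and A. D. Mirlin, arXiv:2203.12617 and arXiv:2206.12226.

[12] P. W. Brouwer, Phys. Rev. B **51**, 16878 (1995).

[13] M. Shcherbina and T. Shcherbina, arXiv:1802.03813.

[14] A. Ossipov and Y. V. Fyodorov, Phys. Rev. B **71**, 125133 (2005).

[15] M. L. Mehta, *Random Matrices* (Academic Press, 1991).

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

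[17] R. Peled, J. Schenker, M. Shamis and S. Sodin, arXiv:1608.02922.

[18] Harish-Chandra, Amer. J. Math. **80**, 241 (1958).

[19] S. G. Gindikin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR **145**, 252 (1962); S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Ch. IV.
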